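\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\allowdisplaybreaks[4]

\def\1{{\mathbf 1}}
\def\pa{\partial}
\def\eps{\epsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Ac{{\mathcal A}}
\def\Dc{{\mathcal D}}
\def\Gc{{\mathcal G}}
\def\Hc{{\mathcal H}}
\def\Lc{{\mathcal L}}
\def\Pc{{\mathcal P}}
\def\Rc{{\mathcal R}}
\def\Tc{{\mathcal T}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\title{Exact asymptotics of the regret under partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
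We determine the long-time behavior of the prediction game with partial monitoring of Bayraktar, Ekren and Zhang. For every horizon and initial belief, its value is given exactly by a finite dimensional recursion. The rescaled value converges uniformly, at the optimal rate $T^{-1/2}$, to the unique viscosity solution of the PDE on Wasserstein space that those authors derived formally. For any number $K$ of actions, the minimax regret is $c_K\sqrt T+O(\log T/\sqrt T)$, where $c_K$ is the constant of prediction with expert advice. This error bound is optimal up to the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a repeated game in which a forecaster picks one of $K\geq 2$ actions in each of $T$ rounds, while an adversary decides which actions are rewarded. The regret is the amount by which the best action outperforms the forecaster. If all rewards are revealed after each round, this is \emph{prediction with expert advice}. If only the reward of the chosen action is revealed, it is a \emph{bandit problem} (see e.g. \cite{CBL}). Bayraktar, Ekren and Zhang \cite{BEZ} introduced an intermediate model, where both players see the reward of the chosen action and the distribution from which the adversary drew the rewards. Its state variable is a belief, i.e., a probability measure on $\R^K$.

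With full information, Drenska and Kohn \cite{DK} proved that the rescaled value converges to the solution of a degenerate parabolic PDE on $\R^K$, so that the minimax regret is $c_K\sqrt T+o(\sqrt T)$. The constant is known explicitly for $K\leq 5$, see \cite{Cover,ABG,BEZ4,CD5}. The game with $K=2$ is solved in \cite{Cover}, and error terms polylogarithmic in $T$ are obtained for $K=3$ in \cite{ABG,KKW}. General results on the rate in Peng's central limit theorem also correspond to unbounded errors in the regret, see e.g. \cite{HL,Kr,Song}.

With partial monitoring, \cite{BEZ} formally derived a fully nonlinear second order PDE on the Wasserstein space, and used smooth sub- and supersolutions to get explicit regret bounds that differ by a factor of two. The comparison principle for this PDE and the exact growth of the regret were left open. Comparison results for related equations were then proved in \cite{BEZc,BEHZ}. The closest work is that of Bayraktar, Ekren, He and Zhang \cite{BEHZ}, who deduce an upper bound on the limit superior of the rescaled values. Their generators are Lipschitz in the derivatives of the solution, which is not the case for the original equation.

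We answer both questions of \cite{BEZ}. First, we show that the value $v_T(0,m)$ for an initial belief $m$ \emph{equals} the value of the full information game with terminal cost $z\mapsto\int\max_i(x^i+z^i)\,m(dx)$. Second, we prove that the rescaled values converge uniformly at the optimal rate $T^{-1/2}$, that the limit solves the PDE of \cite{BEZ}, and that this PDE has a comparison principle. Third, for every $K$ and every fixed $m$ with a finite second moment, we obtain
\begin{equation}\label{eq:intro}
v_T(0,m)=c_K\sqrt T+\frac1K\sum_{i=1}^K\int x^i\,m(dx)+O\left(\frac{\log T}{\sqrt T}\right).
\end{equation}
The maximin value has the same expansion. For $m=\delta_0$, \eqref{eq:intro} is also a statement about prediction with expert advice, where it appears to be new for general $K$. The power of $T$ in the error is optimal. We do not know whether the logarithm can be removed.

The solution of the Drenska--Kohn equation is not known to be $C^2$ when $K\geq6$, so we do not use Taylor expansions to prove \eqref{eq:intro}. Instead, we use that it is jointly convex in the state and in the square root of the remaining time. Together with a Skorokhod embedding, this gives an upper bound whose constants do not depend on $K$. For the lower bound, we replace the optimal diffusion by a walk with random step sizes, and then use convexity in the step sizes to return to unit steps.

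Section 2 describes the game and reduces it to finite dimension. In Section 3, we state the convergence theorem and characterize the limit by the PDE. Sections 4 and 5 contain the upper and the lower bound.

\subsection{Notations}
Let $[K]=\{1,\dots,K\}$. For $j\subset[K]$, $e_j\in\{0,1\}^K$ is its indicator vector, $e=e_{[K]}$, and $\Pi$ is the orthogonal projection onto $e^\perp$. We put
$$\Sigma=\{-\tfrac12,\tfrac12\}^K=\{e_j-\tfrac12e:\ j\subset[K]\},\qquad f(x)=\max_i x^i .$$
The set of probability measures on $\R^K$ with a finite second moment is $\Pc_2$, and $W_1,W_2$ are the Wasserstein distances. The images of $m\in\Pc_2$ under $x\mapsto x+z$ and $x\mapsto\lambda x$ are $m_{\sharp z}$ and $m^{*\lambda}$. The mean of $m$ is $\bar m$, and $\Var(m)=\int|x-\bar m|^2\,m(dx)$.

We denote by $\Gc$ the set of convex functions $g:\R^K\to\R$ such that $g(x+z)\leq g(x)+f(z)$ for all $x,z$. These functions are Lipschitz, nondecreasing in each coordinate, and satisfy $g(x+\lambda e)=g(x)+\lambda$. Our main example is
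$$f_m(z):=\int f(x+z)\,m(dx).$$
Throughout, $B$ is a standard one dimensional Brownian motion, and $C$ is a constant that depends only on $K$ and may change from line to line.

\section{Formulation of the problem}

We recall the game of \cite{BEZ}, with $n$ rounds numbered $k=0,\dots,n-1$. The initial state $X_0$ is not observed, but its law $m\in\Pc_2$ is known. In round $k$, the forecaster selects a distribution $b_k$ on $[K]$, and the adversary selects a distribution $a_k$ on the subsets of $[K]$. Given $X_0$ and all earlier draws, an action $I_k$ and a rewarded set $J_k$ are drawn independently with laws $b_k$ and $a_k$. The state becomes
$$X_{k+1}=X_k+e_{J_k}-\1_{I_k\in J_k}\,e .$$
Both players then observe $a_k$ and the signal $Y_k$, which equals $I_k$ if $I_k\in J_k$ and $-I_k$ otherwise. Strategies are sequences of measurable maps $a_k=\alpha_k(H_k)$ and $b_k=\beta_k(H_k)$ of the history $H_k=(m,a_0,Y_0,\dots,a_{k-1},Y_{k-1})$.

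The game with horizon $T$ started at time $t$ has $n=T-t$ rounds. Its minimax and maximin values are
$$v_T(t,m)=\inf_\beta\sup_\alpha\E[f(X_n)],\qquad \underline v_T(t,m)=\sup_\alpha\inf_\beta\E[f(X_n)] .$$
For $J\sim a$, we write $\hat a=\E[e_J]$, and we call $a$ \emph{balanced} if $\hat a\in\R e$.

\subsection{Reduction to finite dimension}
For $g:\R^K\to\R$ and $h\in\R$, define
\begin{align*}
Sg(x)&=\min_{b\in\Pc([K])}\ \max_{j\subset[K]}\ \big(g(x+e_j)-b\cdot e_j\big),\\
Q_hg(x)&=\max_{\sigma\in\Sigma}\ \tfrac12\big(g(x+h\sigma)+g(x-h\sigma)\big).
\end{align*}
The operator $S$ is one round of the full information game. The operator $Q_1$ corresponds to an adversary who tosses a fair coin between a set and its complement, as in \cite{GPS,DK}. Both are monotone. Moreover, $Q_h$ is sublinear and preserves $\Gc$.

\begin{thm}\label{thm:reduction}
For all $m\in\Pc_2$ and all integers $0\leq t\leq T$,
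$$Q_1^{T-t}f_m(0)\leq\underline v_T(t,m)\leq v_T(t,m)=S^{T-t}f_m(0).$$
\end{thm}

\begin{proof}
Let $n=T-t$ and $R_k=\sum_{l<k}e_{J_l}$. Since the play is independent of $X_0$,
\begin{equation}\label{eq:payoff}
\E[f(X_n)]=\E\Big[f_m(R_n)-\sum_{k<n}b_k\cdot\hat a_k\Big].
\end{equation}

Put $g_k=S^{n-k}f_m$. For each lattice point $z$, let $b_k^*(z)$ attain the minimum in $Sg_{k+1}(z)$. A telescoping sum shows that, along every path,
\begin{equation}\label{eq:pathwise}
f_m(R_n)-\sum_{k<n}b_k^*(R_k)\cdot e_{J_k}\leq g_0(0).
\end{equation}
Let $\nu_k$ be the law of $R_k$ given $H_k$. The pair $(I_k,J_k)$ is independent of $R_k$ given $H_k$. Hence $\nu_0=\delta_0$, and $\nu_{k+1}$ is the convolution of $\nu_k$ with the law of $e_J$, where $J\sim a_k$ is conditioned on $i\in J$ if $Y_k=i$, and on $i\notin J$ if $Y_k=-i$. With any fixed convention for null events, $\nu_k$ is therefore a measurable function of $H_k$ that does not depend on the strategies. So the forecaster can play
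$$\beta_k(H_k)=\int b_k^*(z)\,\nu_k(dz).$$
By the same conditional independence, $\E[b_k^*(R_k)\cdot e_{J_k}\,|\,H_k]=\beta_k(H_k)\cdot\hat a_k$. Taking expectations in \eqref{eq:pathwise} and using \eqref{eq:payoff}, we get $v_T(t,m)\leq g_0(0)$.

Conversely, fix $\beta$. If the adversary plays only Dirac masses, then $R_k$ is a function of $H_k$. He can thus play $\delta_j$, where $j$ maximizes $g_{k+1}(R_k+e_j)-\beta_k(H_k)\cdot e_j$. The maximum is at least $g_k(R_k)$, so \eqref{eq:payoff} is at least $g_0(0)$.

Finally, if $a_k=\frac12(\delta_j+\delta_{j^c})$, then $Y_k$ reveals $J_k$ whichever action is chosen, and $b_k\cdot\hat a_k=\frac12$. An adversary who uses only such distributions knows $R_k$. He can choose $j$ so that $e_j-\frac12e$ attains the maximum in $Q_1(Q_1^{n-k-1}f_m)(R_k)$. Then $Q_1^{n-k}f_m(R_k)-k/2$ is a martingale for every $\beta$, and \eqref{eq:payoff} equals $Q_1^nf_m(0)$.
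\end{proof}

\section{Limit of the rescaled value function}

For $t\in[0,1]$, the rescaled value function of \cite{BEZ} is
$$u^T(t,m)=\frac1{\sqrt T}\,v_T\big(\lceil tT\rceil,m^{*\sqrt T}\big),$$
and we define $\underline u^T$ from $\underline v_T$ in the same way. For a Lipschitz function $g$, let
$$P_\tau g(x)=\sup_\sigma\E\Big[g\Big(x+\int_0^\tau\sigma_s\,dB_s\Big)\Big],$$
where $\sigma$ ranges over the progressively measurable processes with values in $\Sigma$. We set
\begin{equation}\label{eq:u}
u(t,m)=P_{1-t}f_m(0),\qquad c_K=P_1f(0)=u(0,\delta_0).
\end{equation}
The following is our main result. Its proof is completed in Section 5.

\begin{thm}\label{thm:main}
The following statements hold for every $K\geq2$, and also with $\underline u^T,\underline v_T$ in place of $u^T,v_T$.
\begin{enumerate}[(i)]
\item For all $T\geq1$, $t\in[0,1]$ and $m\in\Pc_2$, we have $|u^T(t,m)-u(t,m)|\leq C/\sqrt T$.
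\item For all $T\geq2$ and $m\in\Pc_2$,
$$\Big|v_T(0,m)-c_K\sqrt T-\frac{e\cdot\bar m}{K}\Big|\leq\frac{C}{\sqrt T}\Big(\log T+\int|x|^2\,m(dx)\Big).$$
\item For each $m\in\Pc_2$ and almost every $t\in[0,1)$, we have $u^T(t,m)-u(t,m)=O(\log T/T)$ as $T\to\infty$. If $m$ is a Dirac mass, this holds for every $t\in[0,1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $K=2$, we have $c_2=1/\sqrt{2\pi}$ and $S^Tf(0)=\frac12\E|\xi_1+\dots+\xi_T|$, where the $\xi_k$ are independent fair signs \cite{Cover}. By Stirling's formula,
$$v_T(0,\delta_0)-c_2\sqrt T=\frac{(-1)^{T+1}+o(1)}{4\sqrt{2\pi T}} .$$
So only the logarithm could be dropped from (ii) and (iii). The rate in (i) is optimal for every $K$, even at grid times. Indeed, for $x=(0,0,-M,\dots,-M)$ and $M\to\infty$, only two actions matter, and $\sqrt T\,(u^T-u)(1-\frac1T,\delta_x)$ tends to $\frac12-c_2>0$.
\end{rmk}

We use two known facts, valid for Lipschitz $g$.
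\begin{enumerate}
\item[(F1)] We have $P_{s+\tau}g=P_sP_\tau g$. The function $\psi(\tau,x)=P_\tau g(x)$ is a viscosity solution of
\begin{equation}\label{eq:DK}
\pa_\tau\psi=\tfrac12\max_{\sigma\in\Sigma}\sigma^\top D^2\psi\,\sigma,\qquad\psi(0,\cdot)=g,
\end{equation}
and it lies below every lower semicontinuous supersolution of linear growth. This remains true if $\Sigma$ is replaced, in $P$ and in \eqref{eq:DK}, by any finite set $\Sigma'\subset\R^K$. See \cite[Chapters 3 and 4]{Pham}.
\item[(F2)] If $M\to\infty$ and $Mh^2\to\tau$, then $Q_h^Mg\to P_\tau g$ pointwise. This is Peng's central limit theorem \cite[Chapter 2]{Peng} for the sublinear expectation $g\mapsto Q_1g(0)$.
\end{enumerate}
If $g\in\Gc$ and $Z$ is centered, then $\E[g(x+Z)]=\E[g(x+\Pi Z)]$. Hence
\begin{equation}\label{eq:change}
\text{for $g\in\Gc$, $P_\tau g$ is unchanged if $\Sigma$ is replaced by $\Sigma'$ with $\Pi\Sigma'=\Pi\Sigma$.}
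\end{equation}
The choice $\Sigma'=\{0,1\}^K$ shows that $c_K$ is the constant of \cite{DK}. Using constant controls in (F1), we also get, for every Lipschitz $g$,
\begin{equation}\label{eq:super}
P_{\tau+s}g(x)\geq\E[P_\tau g(x+\sigma B_s)],\qquad\sigma\in\Sigma .
\end{equation}

\begin{lemma}\label{lem:P}
Let $g\in\Gc$.
\begin{enumerate}[(i)]
\item We have $P_\tau g\in\Gc$. The map $(s,x)\mapsto P_{s^2}g(x)$ is convex on $[0,\infty)\times\R^K$, and it is nondecreasing and $c_K$-Lipschitz in $s$.
\item $P_\tau g(x)$ is the uniform limit of smooth functions $\psi_\eps(\tau,x)$ such that $\psi_\eps(\tau,\cdot)\in\Gc$ and $\pa_\tau\psi_\eps\geq\frac12z^\top D^2\psi_\eps\,z$ for all $z\in\Sigma+\R e$.
\item For $\tau>0$, $P_\tau g$ has a gradient which is Lipschitz with constant $4c_K/\sqrt\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brownian scaling, $P_{s^2}g(x)=\sup_Z\E[g(x+sZ)]$, where $Z=\int_0^1\sigma_r\,dB_r$. Each expectation belongs to $\Gc$ as a function of $x$, is jointly convex, and is smallest at $s=0$ by Jensen's inequality. Moreover, $g(x+s'Z)\leq g(x+sZ)+(s'-s)f(Z)$ for $s'\geq s$. This proves (i).

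Take a smooth probability density $\chi$ with compact support in $(1,2)\times\R^K$, and let
$$\psi_\eps(\tau,x)=\iint P_{\tau+\eps r}g(x+\eps y)\,\chi(r,y)\,dr\,dy .$$
This function inherits \eqref{eq:super}. Differentiating that inequality at $s=0$ and using $D^2\psi_\eps\,e=0$, we obtain (ii).

For (iii), we argue as \cite{CD6} does for the stationary equation. The average of $\sigma\sigma^\top$ over $\Sigma$ is $\frac14I$. Hence $\Delta\psi_\eps\leq8\pa_\tau\psi_\eps\leq4c_K/\sqrt\tau$ by (i) and (ii). Since $D^2\psi_\eps\geq0$, the claim follows as $\eps\to0$.
\end{proof}

\subsection{The PDE on the Wasserstein space}
We use the derivatives of \cite{CDLL}. A function $\phi$ on $(0,1)\times\Pc_2$ is a \emph{test function} if $\phi$, $\pa_t\phi$, $\frac{\delta\phi}{\delta m}$, $\frac{\delta^2\phi}{\delta m^2}$ and their space derivatives up to order two are continuous for $W_2$, and grow at most quadratically in each space variable, locally uniformly in $(t,m)$. At a point $(t,m)$, we write
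$$p=\int D_m\phi\,dm,\qquad A=\int D_xD_m\phi\,dm,\qquad A'=\iint D^2_{mm}\phi\,dm\,dm,\qquad\Hc=A+A' .$$
If $X\sim m$ and $Z$ is bounded and independent of $X$, then $\phi(t,\mathrm{Law}(X+rZ))$ is $C^{1,2}$ in $(t,r)$, and the chain rule gives
\begin{equation}\label{eq:chain}
\pa^2_{rr}\,\phi(t,\mathrm{Law}(X+rZ))\big|_{r=0}=\E[Z^\top AZ]+\E[Z]^\top A'\,\E[Z].
\end{equation}
The gradient and the Hessian of $z\mapsto\phi(t,m_{\sharp z})$ at $0$ are $p$ and $\Hc$.

For $i\in[K]$ and $J\sim a$, put $Z_i=e_J-\1_{i\in J}\,e$ and $\bar Z_i=\E[Z_i\,|\,\1_{i\in J}]$, and define
$$\Lc_{i,a}\phi=\tfrac12\E\big[Z_i^\top AZ_i+\bar Z_i^\top A'\bar Z_i\big].$$
The limit equation derived in \cite{BEZ}, and the relaxation proposed there for upper bounds, are
\begin{align}
\pa_t\phi+\sup_a\sum_ip^i\,\Lc_{i,a}\phi&=0,\label{eq:pde}\\
\pa_t\phi+\sup_{i,a}\Lc_{i,a}\phi&=0,\label{eq:relaxed}
\end{align}
with terminal value $\int f\,dm$ at $t=1$.

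\begin{definition}
A function $U:(0,1]\times\Pc_2\to\R$ is admissible if $U(t,m)/(1+\int|x|\,dm)$ is bounded and $U(t,m_{\sharp z})\leq U(t,m)+f(z)$ for all $t,m,z$.

A viscosity subsolution of \eqref{eq:pde} or \eqref{eq:relaxed} is an admissible $U$, jointly upper semicontinuous when $\Pc_2$ carries $W_1$, such that $U(1,m)\leq\int f\,dm$ and the left side of the equation is nonnegative at every local maximum of $U-\phi$ in $(0,1)\times\Pc_2$, for every test function $\phi$. Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

The functions $u^T$ are admissible by Theorem \ref{thm:reduction}. If $U$ is admissible and $U-\phi$ has a local extremum, then $p\cdot z\leq f(z)$ for all $z$ at that point. So $p$ is a probability vector, which makes \eqref{eq:pde} degenerate parabolic. It also follows that subsolutions of \eqref{eq:pde} are subsolutions of \eqref{eq:relaxed}, and that supersolutions of \eqref{eq:relaxed} are supersolutions of \eqref{eq:pde}.

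\begin{thm}\label{thm:pde}
The function $u$ in \eqref{eq:u} is a viscosity solution of both \eqref{eq:pde} and \eqref{eq:relaxed}. For either equation, every subsolution is at most $u$ and every supersolution is at least $u$. In particular, both equations have a comparison principle, and $u$ is their unique solution.
\end{thm}

As in \cite{CGKPR}, we compare each semisolution directly with the value function. The moment and Fourier penalizations come from \cite{SY,BEZc}.

\begin{proof}
By Lemma \ref{lem:P}, $u$ is admissible and continuous. It is convex in $m$, being a supremum of linear functionals. In view of the implications above, four steps remain.

\emph{Step 1: $u$ is a subsolution of \eqref{eq:pde}.}
Let $u-\phi$ have a local maximum at $(t_0,m_0)$. For each $j\subset[K]$, choose $z_j\in\{e_j,e_j-e\}$ with the smaller value of $z^\top\Hc z$. Since $u(t,(m_0)_{\sharp z})=P_{1-t}f_{m_0}(z)$, we can apply (F1) and \eqref{eq:change} with $\Sigma'=\{z_j:j\subset[K]\}$. We find $j$ such that $\pa_t\phi+\frac12z_j^\top\Hc z_j\geq0$. For $a=\delta_j$, we have $\Lc_{i,a}\phi\geq\frac12z_j^\top\Hc z_j$ for all $i$. As $p$ is a probability vector, the claim follows.

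\emph{Step 2: $u$ is a supersolution of \eqref{eq:relaxed}.}
Let $u-\phi$ have a local minimum equal to $0$ at $(t_0,m_0)$, and fix $i,a$. Take $X\sim m_0$ independent of $J\sim a$, and let $m^r$ be the law of $X+rZ_i$ given $\1_{i\in J}$. By the convexity of $u$, near $(t_0,0)$,
$$\E[\phi(t,m^r)]\leq\E[u(t,m^r)]\leq\E[P_{1-t}f_{m_0}(rZ_i)]=:\omega(t,r),$$
with equality at $(t_0,0)$. Since $Z_i\in\Sigma+\R e$, \eqref{eq:super} shows that $\omega(t_0+s,B_s)$ is a continuous supermartingale. By optional stopping and It\^o's formula, $(\pa_t+\frac12\pa^2_{rr})\E[\phi(t,m^r)]\leq0$ at $(t_0,0)$. By \eqref{eq:chain}, this is $\pa_t\phi+\Lc_{i,a}\phi\leq0$.

\emph{Step 3: a supersolution $U$ of \eqref{eq:pde} satisfies $U\geq u$.}
Fix $m_0$ and put $\psi(t,z)=U(t,(m_0)_{\sharp z})$. By (F1) and \eqref{eq:change} with $\Sigma'=\Pi\Sigma$, it suffices to show that
\begin{equation}\label{eq:goal}
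\pa_t\varphi+\tfrac12(\Pi e_j)^\top D^2\varphi\,\Pi e_j\leq0\qquad\text{for all }j\subset[K]
\end{equation}
at any strict local minimum $(t_0,z_0)$ of $\psi-\varphi$, where $\varphi$ is smooth and $t_0<1$. Translating $m_0$, we may assume $z_0=0$.

Let $\widehat m$ be the characteristic function of $m_{\sharp-\bar m}$, and put
\begin{align*}
\Dc(m)&=\int|\widehat m(\xi)-\widehat m_0(\xi)|^2e^{-|\xi|^2}d\xi,\\
\phi_\eps(t,m)&=\varphi\big(t,\Pi(\bar m-\bar m_0)\big)+\frac{e\cdot\bar m}K-\Var(m)-\frac{\Dc(m)}\eps .
\end{align*}
The functions $\Var$ and $\Dc$ are translation invariant test functions. Moreover, $\Dc$ is $W_1$-continuous and vanishes exactly on the translates of $m_0$.

For a small $\delta>0$, minimize $U-\phi_\eps$ over the set where $|t-t_0|\leq\delta$ and $|\Pi(\bar m-\bar m_0)|\leq\delta$. The problem is invariant under $m\mapsto m_{\sharp\lambda e}$, so we may require $e\cdot\bar m=e\cdot\bar m_0$. By the growth of $U$, sublevel sets then have bounded second moments, and by lower semicontinuity they are $W_1$-compact. So there is a minimizer $(t_\eps,m_\eps)$.

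Comparing with $(t_0,m_0)$, we see that $\Var(m_\eps)$ stays bounded and $\Dc(m_\eps)\to0$ as $\eps\to0$. Every limit point is therefore of the form $(t,(m_0)_{\sharp z})$ with $z\in e^\perp$, $|z|\leq\delta$, and $(\psi-\varphi)(t,z)\leq(\psi-\varphi)(t_0,0)$. By strictness, it equals $(t_0,m_0)$. Hence $(t_\eps,m_\eps)$ is a local minimum of $U-\phi_\eps$ for small $\eps$. For every $i$, we have $\Lc_{i,\delta_j}\phi_\eps=\frac12(\Pi e_j)^\top D^2\varphi\,\Pi e_j$, because the penalizations are translation invariant. The supersolution inequality now gives \eqref{eq:goal} as $\eps\to0$.

\emph{Step 4: a subsolution $U$ of \eqref{eq:relaxed} satisfies $U\leq u$.}
Fix $\delta>0$. Extend $f$ periodically from a large cube by reflections, approximate the result uniformly by a trigonometric polynomial, and compose with $\Pi$. We obtain a trigonometric polynomial $q$, with frequencies in $e^\perp$, such that
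\begin{equation}\label{eq:trig}
|f(x)-e\cdot x/K-q(x)|\leq\delta(1+|x|^2).
\end{equation}
Let $\Tc$ be the finite dimensional space spanned by the sines and cosines with these frequencies, with the Euclidean norm of the coefficients. Translations act orthogonally on $\Tc$.

For $k\in\Tc$, put $\Gamma_0(\tau,k)=P_\tau k(0)$. This function is continuous and convex in $k$. By \eqref{eq:super},
\begin{equation}\label{eq:Gamma}
\Gamma_0(\tau+s,k)\geq\E[\Gamma_0(\tau,k(\cdot+\sigma B_s))],\qquad\sigma\in\Sigma .
\end{equation}
Mollify $\Gamma_0$ in $(\tau,k)$ as in Lemma \ref{lem:P}, with a kernel that is radial in $k$. Since the kernel is invariant under the action of translations, the smooth function $\Gamma$ so obtained still satisfies \eqref{eq:Gamma}. It is convex in $k$, and we can ensure $|\Gamma-\Gamma_0|\leq\delta$ for $\tau\in[0,1]$ and $|k|\leq|q|$. Define
$$q_m=\int q(x+\cdot)\,m(dx)\in\Tc,\qquad\Phi(t,m)=\Gamma(1-t,q_m)+e\cdot\bar m/K,$$
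and note that $|q_m|\leq|q|$. For the test function $\Phi$, convexity gives $A'\geq0$, and we have $\Hc e=0$. Jensen's inequality and the derivative of \eqref{eq:Gamma} at $s=0$ yield
$$\Lc_{i,a}\Phi\leq\tfrac12\E[Z_i^\top\Hc Z_i]\leq\tfrac12\max_{\sigma\in\Sigma}\sigma^\top\Hc\sigma\leq-\pa_t\Phi .$$

Let $M(m)=1+\int|x|^2dm$, so that $\Lc_{i,a}M=\E|Z_i|^2\leq K$. The function
$$\phi=\Phi+2\delta\big(M+(K+1)(1-t)\big)+\delta/t$$
makes the left side of \eqref{eq:relaxed} strictly negative, and $\phi(1,m)\geq\int f\,dm$ by \eqref{eq:trig}. The difference $U-\phi$ is upper semicontinuous and tends to $-\infty$ as $M\to\infty$ or $t\to0$. It thus attains its maximum, and can only do so at $t=1$. Hence $U\leq\phi$. Finally, \eqref{eq:trig} gives $\Phi\leq u+\delta(1+M+K/4)$, and we let $\delta\to0$.
\end{proof}

\section{Upper bound by a Skorokhod embedding}

We now compare one round of the game with the semigroup $P$. The next lemma amounts to running a Walsh Brownian motion \cite{Walsh} on the rays spanned by the adversary's moves, and stopping it at a square root boundary of the kind studied in \cite{Shepp}. The proof only needs $B$.

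\begin{lemma}\label{lem:step}
Let $g\in\Gc$, let $J\sim a$ with $a$ balanced, and put $\eta=e_J-\hat a$. For $h,\tau\geq0$,
$$\E[P_\tau g(x+h\eta)]\leq P_\theta g(x),\qquad\text{where }\ \theta=\frac\pi2\big(\E|h+B_\tau|\big)^2 .$$
If $\tau>0$, then $\theta\leq\tau+h^2+h^4/(6\tau)$.
\end{lemma}

\begin{proof}
By continuity, we may assume $h,\tau>0$. Put $\kappa(y)=\E|y+B_1|/\E|B_1|$ and $c=h/\sqrt\tau$, so that $\sqrt\theta=\sqrt\tau\,\kappa(c)$. The stopping time
$$\rho=\inf\{s\geq0:\ |B_s|\geq c\sqrt{\theta-s}\}$$
is almost surely smaller than $\theta$. Conditioning $|B_\theta|$ on the path up to $\rho$, we get $\sqrt\theta=\kappa(c)\,\E\sqrt{\theta-\rho}$. Therefore
\begin{equation}\label{eq:means}
\E\sqrt{\theta-\rho}=\sqrt\tau,\qquad\E|B_\rho|=h .
\end{equation}

With $\psi_\eps$ from Lemma \ref{lem:P}, define $\omega(s,r)=\E[\psi_\eps(s,x+|r|\eta)]$ for $r\in\R$. Since $\E[\eta]=0$, both one sided derivatives in $r$ vanish at $r=0$. So $\omega$ is $C^{1,2}$, and $\pa_r\omega$ is bounded. Since $a$ is balanced, $\eta\in\Sigma+\R e$, and thus $\pa_s\omega\geq\frac12\pa^2_{rr}\omega$. It\^o's formula gives $\omega(\theta,0)\geq\E[\omega(\theta-\rho,B_\rho)]$. Letting $\eps\to0$, we obtain, with $\eta$ independent of $B$,
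$$P_\theta g(x)\geq\E\big[P_{\theta-\rho}\,g(x+|B_\rho|\eta)\big]\geq\E[P_\tau g(x+h\eta)].$$
The last step is Jensen's inequality given $\eta$, using Lemma \ref{lem:P}(i) and \eqref{eq:means}.

To bound $\theta$, note that $\kappa(0)=1$, $\kappa'(0)=0$ and $\kappa''(y)=e^{-y^2/2}$. For $y\geq0$, we thus have $\kappa\geq1$ and $\kappa'\leq y$, so that
$$(\kappa^2)'''=2\kappa''\,(3\kappa'-y\kappa)\leq4y .$$
Integrating three times gives $\kappa(c)^2\leq1+c^2+c^4/6$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $g\in\Gc$.
\begin{enumerate}[(i)]
\item For all $n\geq1$, we have $S^ng\leq P_{\tau_n}g$, where $\tau_n=n+\frac16\log n+\frac\pi2-1$.
\item For all $\mu\in[-3,3]^\ell$, we have $Q_{\mu_1}\cdots Q_{\mu_\ell}\,g\leq P_\Theta g$, where $\Theta=|\mu|^2+9+3\log(1+|\mu|^2/9)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $G\in\Gc$, the minimax theorem gives
$$SG(x)=\max_a\big(\E[G(x+e_J)]-\max_i\hat a^i\big).$$
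We can enlarge $J$ at random so that all coordinates of $\hat a$ become equal to the largest one. As $G$ is nondecreasing, the maximum is thus attained at a balanced $a$, for which the bracket equals $\E[G(x+\eta)]$. By Lemma \ref{lem:step} and induction, $S^ng\leq P_{\theta_n}g$, where $\theta_1=\pi/2$ and $\theta_{k+1}=\theta_k+1+1/(6\theta_k)$. Since $\theta_k\geq k+\frac12$, we have $1/\theta_k\leq\log\frac{k+1}k$. Hence $\theta_n\leq\tau_n$.

(ii) The distributions $\frac12(\delta_j+\delta_{j^c})$ are balanced, so Lemma \ref{lem:step} gives $Q_hP_\tau g\leq P_{\tau+h^2+h^4/(6\tau)}\,g$ for $\tau>0$ and $h\in\R$. Start from $g\leq P_9g$ and apply $Q_{\mu_\ell},\dots,Q_{\mu_1}$ in turn. When $Q_{\mu_k}$ is applied, the time parameter is at least $r_k=9+\sum_{l>k}\mu_l^2$. Since $r_{k-1}\leq2r_k$,
$$\frac{\mu_k^4}{6r_k}\leq\frac{3\mu_k^2}{r_{k-1}}\leq3\log\frac{r_{k-1}}{r_k}.$$
Summing over $k$ proves the claim.
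\end{proof}

\begin{example}
Theorem \ref{thm:reduction} and Proposition \ref{prop:upper} give, for all $K\geq2$ and $T\geq1$,
$$v_T(0,\delta_0)\leq c_K\sqrt{T+\tfrac16\log T+\tfrac\pi2-1}.$$
Equality holds for $K=2$ and $T=1$.
\end{example}

\section{Lower bound by coarsening and convexity}

By Theorem \ref{thm:reduction}, it remains to bound $Q_1^n$ from below. We first dominate $P$ by a random number of discrete steps.

\begin{lemma}\label{lem:coarse}
For each $r\geq\frac12$, there is a random nonnegative integer $N(r)$ with $\E[N(r)]\leq r+C$ and $\|N(r)-r\|_{L^4}\leq C\sqrt r$, such that
$$P_{rh^2}\,g\leq\E\big[Q_h^{N(r)}g\big]\qquad\text{for all }g\in\Gc\text{ and }h>0 .$$
\end{lemma}

\begin{proof}
\emph{Step 1: doubling the step size.}
Let $d=|\Sigma|=2^K$, and consider the commuting operators
$$\Ac_\sigma g(x)=\tfrac12\big(g(x+\tfrac h2\sigma)+g(x-\tfrac h2\sigma)\big),\qquad\Ac_D=\prod_{\sigma\in D}\Ac_\sigma\quad(D\subset\Sigma).$$
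Then $Q_{h/2}=\max_\sigma\Ac_\sigma$, and $\Ac_\sigma^2\leq\Rc:=\frac12(\mathrm{Id}+Q_h)$. We claim that, for integers $M,k\geq0$,
\begin{equation}\label{eq:pair}
Q_{h/2}^M\,g\leq\Ac_D\Rc^kg\qquad\text{whenever }2k+|D|\geq M+d .
\end{equation}
For $M=0$, this follows from the convexity of $g$. Assume it for $M$, let $2k+|D|\geq M+1+d$, and fix $\sigma$. Note that $k\geq1$. If $\sigma\in D$, the hypothesis for $(D\setminus\{\sigma\},k)$ gives $\Ac_\sigma Q^M_{h/2}\,g\leq\Ac_D\Rc^kg$. If $\sigma\notin D$, the hypothesis for $(D\cup\{\sigma\},k-1)$ gives
$$\Ac_\sigma Q^M_{h/2}\,g\leq\Ac_D\Ac_\sigma^2\Rc^{k-1}g\leq\Ac_D\Rc^kg .$$
Maximizing over $\sigma$ proves \eqref{eq:pair}. Taking $D=\emptyset$ and using the sublinearity of $Q_h$, we get
\begin{equation}\label{eq:double}
Q^M_{h/2}\,g\leq\E\big[Q_h^{M'}g\big],\qquad M'\sim\mathrm{Binomial}\big(\lceil(M+d)/2\rceil,\tfrac12\big).
\end{equation}

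\emph{Step 2: iteration.}
Start from $M_L=\lceil4^Lr\rceil$, and generate $M_{L-1},\dots,M_0$ by the transition $M\mapsto M'$ of \eqref{eq:double}. Then
\begin{equation}\label{eq:iterate}
Q_{2^{-L}h}^{M_L}\,g\leq\E\big[Q_h^{M_0}g\big].
\end{equation}
We can write $M_{l-1}=\frac14M_l+\gamma_l+\xi_l$, where $0\leq\gamma_l\leq d$, $\E[\xi_l\,|\,M_l]=0$ and $\E[\xi_l^4\,|\,M_l]\leq(M_l+d)^2$. Put $y_l=(\|M_l\|_{L^4}+d)^{1/2}$. Then $\|\xi_l\|_{L^4}\leq y_l$, and
$$y_{l-1}^2\leq\tfrac14y_l^2+y_l+2d\leq(\tfrac12y_l+d)^2 .$$
Hence $y_l\leq2^{l-L}y_L+2d\leq C2^l\sqrt r$. From the identity
$$M_0=4^{-L}M_L+\sum_{l=1}^L4^{1-l}(\gamma_l+\xi_l),$$
we obtain $\E[M_0]\leq r+C$ and $\|M_0-r\|_{L^4}\leq C\sqrt r$, uniformly in $L$.

Let $N(r)$ be a limit in law of $M_0$ along a subsequence $L\to\infty$. It satisfies the same bounds and does not depend on $g$ or $h$. The left side of \eqref{eq:iterate} tends to $P_{rh^2}g$ by (F2). The right side tends to $\E[Q_h^{N(r)}g]$ by uniform integrability, since $|Q_h^kg-g|\leq kh$.
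\end{proof}

Next, we adapt the step sizes so that the number of steps is close to $n$, and remove their randomness by convexity.

\begin{proposition}\label{prop:lower}
Let $n\geq1$ and $L=\lfloor\log_2n\rfloor+1$. There is a random variable $s_n\geq0$ with
\begin{equation}\label{eq:sn}
\E[s_n]\leq\sqrt n+\frac{CL}{\sqrt n},\qquad\E\big[(s_n-\sqrt n)^2\big]\leq C,
\end{equation}
such that, for every $g\in\Gc$,
\begin{equation}\label{eq:lower}
Q_1^ng(0)\geq2P_ng(0)-\E\big[P_{s_n^2}\,g(0)\big]-\frac{CL}{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
For a finitely supported real sequence $\lambda$, put $F(\lambda)=Q_{\lambda_1}Q_{\lambda_2}\cdots g(0)$, noting that $Q_0=\mathrm{Id}$. By backward induction, $F(\lambda)$ is the maximum of $\E[g(\sum_k\lambda_k\xi_k\sigma_k)]$, where the $\xi_k$ are independent fair signs and $\sigma_k$ ranges over the $\Sigma$-valued functions of $\xi_1,\dots,\xi_{k-1}$. Thus $F$ is convex. If $\1_n$ consists of $n$ ones followed by zeros, then $F(\1_n)=Q_1^ng(0)$.

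\emph{Step 1: construction of the step sizes.}
Let $n_l=\lfloor2^{-l}n\rfloor$ and $t_l=n_{l-1}-n_l$. Then $t_1+\dots+t_L=n$ and $2^{L-l-1}\leq t_l\leq2^{L-l}$. Starting from $D_0=0$, we proceed as follows for $l=1,\dots,L$. Let $q_l$ be the point of $[-t_l/2,t_l/2]$ closest to $D_{l-1}$, and put
$$r_l=t_l-q_l,\qquad h_l=\sqrt{t_l/r_l}\leq\sqrt2 .$$
Given the past, draw $N_l$ with the law of $N(r_l)$, and put
$$\zeta_l=N_l-r_l,\qquad D_l=D_{l-1}+N_l-t_l=D_{l-1}-q_l+\zeta_l .$$
By Lemma \ref{lem:coarse}, the conditional mean of $\zeta_l$ is at most $C$, and $\E[\zeta_l^4]\leq Ct_l^2$.

Let $\lambda$ consist of $h_1$ repeated $N_1$ times, then $h_2$ repeated $N_2$ times, and so on, followed by zeros. It has $n+D_L$ nonzero terms. Since $P_{n_{l-1}}g=P_{r_lh_l^2}P_{n_l}g$, Lemma \ref{lem:coarse} and the monotonicity and sublinearity of the $Q_h$ show that
$$Q_{h_1}^{N_1}\cdots Q_{h_l}^{N_l}P_{n_l}g(0),\qquad l=0,\dots,L,$$
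is a submartingale. Therefore
\begin{equation}\label{eq:PF}
P_ng(0)\leq\E[F(\lambda)].
\end{equation}

\emph{Step 2: moment estimates.}
Let $O_l=|D_{l-1}-q_l|=(|D_{l-1}|-t_l/2)^+$. Then $O_1=0$ and $|D_l|\leq O_l+|\zeta_l|$. Consequently
$$\E[O_{l+1}]-\E[O_l]\leq\E\big[(|\zeta_l|-t_{l+1}/2)^+\big]\leq\frac{8\,\E[\zeta_l^4]}{t_{l+1}^3}\leq\frac C{t_l}.$$
As $\sum_l1/t_l\leq4$ and $t_L=1$, we get $\E[O_l]\leq C$ for all $l$, and $\E|D_L|\leq C$.

We have $q_1=0$, and $|q_l|\leq|\zeta_{l-1}|+\min(O_{l-1},t_l)$ for $l\geq2$. So $q_l^2\leq2\zeta_{l-1}^2+2t_lO_{l-1}$, and $\E[q_l^2]\leq Ct_l$. Moreover, $|h_l-1|\leq|h_l^2-1|\leq2|q_l|/t_l$, and the conditional mean of $N_l$ is at most $Ct_l$. Hence $\E[N_l(h_l-1)^2]\leq C$, and
\begin{equation}\label{eq:close}
\E|\lambda-\1_n|^2\leq\sum_{l=1}^L\E[N_l(h_l-1)^2]+2\,\E|D_L|\leq CL .
\end{equation}
Finally, $|\lambda|^2=n+\sum_lh_l^2\zeta_l$. This gives
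$$\E|\lambda|^2\leq n+CL,\qquad\big\||\lambda|^2-n\big\|_{L^2}\leq C\sum_l\sqrt{t_l}\leq C\sqrt n .$$
So $s_n:=|\lambda|^2/\sqrt n$ satisfies \eqref{eq:sn}.

\emph{Step 3: return to unit steps.}
Put $\mu=2\lambda-\1_n$, whose terms lie in $[-3,3]$. By convexity and Proposition \ref{prop:upper}(ii),
\begin{equation}\label{eq:reflect}
2F(\lambda)\leq F(\1_n)+F(\mu)\leq Q_1^ng(0)+P_\Theta g(0).
\end{equation}
The parallelogram identity gives $|\mu|^2=2|\lambda|^2-n+2|\lambda-\1_n|^2$. Thus $\Theta=2|\lambda|^2-n+\Upsilon$, where
$$\Upsilon=2|\lambda-\1_n|^2+9+3\log(1+|\mu|^2/9)\geq0 .$$
By \eqref{eq:close} and the concavity of the logarithm, $\E[\Upsilon]\leq CL$. Since
$$\sqrt\Theta\leq\frac{\Theta+n}{2\sqrt n}=s_n+\frac{\Upsilon}{2\sqrt n},$$
Lemma \ref{lem:P}(i) gives $\E[P_\Theta g(0)]\leq\E[P_{s_n^2}g(0)]+CL/\sqrt n$. We take expectations in \eqref{eq:reflect} and use \eqref{eq:PF} to obtain \eqref{eq:lower}.
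\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$ and $m$, and put $n=T-\lceil tT\rceil$, $s_*=\sqrt{1-t}$ and $w(s)=P_{s^2}f_m(0)$. Then $u(t,m)=w(s_*)$, and $w$ is convex, nondecreasing and $c_K$-Lipschitz. For $g=f_{m^{*\sqrt T}}$, scaling gives $P_{s^2}g(0)=\sqrt T\,w(s/\sqrt T)$. If $n\geq1$, Theorem \ref{thm:reduction} and Propositions \ref{prop:upper} and \ref{prop:lower} therefore yield
\begin{equation}\label{eq:sandwich}
2w\Big(\sqrt{\frac nT}\Big)-\E\Big[w\Big(\frac{s_n}{\sqrt T}\Big)\Big]-\frac{CL}{\sqrt{nT}}\leq\underline u^T(t,m)\leq u^T(t,m)\leq w\Big(\sqrt{\frac{\tau_n}T}\Big).
\end{equation}

(i) We have $|\sqrt{n/T}-s_*|\leq T^{-1/2}$. If $n=0$, both values equal $w(0)$ and the claim follows. If $n\geq1$, it follows from \eqref{eq:sandwich}, because $\sqrt{\tau_n}-\sqrt n$, $\E|s_n-\sqrt n|$ and $L/\sqrt n$ are at most $C$.

(ii) Since $P_{s^2}f(0)=c_Ks$, Proposition \ref{prop:lower} gives $Q_1^Tf(0)\geq c_K\sqrt T-C\log T/\sqrt T$. We have $f_m\geq f(\bar m+\cdot)$, and $Q_1^Tf\in\Gc$ is invariant under permutations of the coordinates. Averaging over permutations, we get
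$$\underline v_T(0,m)\geq Q_1^Tf(\bar m)\geq Q_1^Tf(0)+e\cdot\bar m/K .$$
In the other direction, the gradient of $P_\tau f$ at $0$ is $e/K$ by symmetry. Lemma \ref{lem:P}(iii) then gives
$$v_T(0,m)\leq P_{\tau_T}f_m(0)\leq\int P_{\tau_T}f\,dm\leq c_K\sqrt{\tau_T}+\frac{e\cdot\bar m}K+\frac{2c_K}{\sqrt T}\int|x|^2\,m(dx),$$
and $\sqrt{\tau_T}\leq\sqrt T+C\log T/\sqrt T$.

(iii) A convex function of one variable has a second order expansion almost everywhere. Since $w$ is also Lipschitz, for almost every $t$ there is a finite $\Lambda$ such that
\begin{equation}\label{eq:quad}
w(s)\leq w(s_*)+w'(s_*)(s-s_*)+\Lambda(s-s_*)^2\qquad\text{for all }s\geq0 .
\end{equation}
If $m=\delta_x$, then $w(s)=sP_1f(x/s)$, and \eqref{eq:quad} holds for every $t<1$ by Lemma \ref{lem:P}(iii). For fixed $t<1$, we have $\sqrt{n/T}=s_*+O(1/T)$ and $\sqrt{\tau_n/T}=s_*+O(\log T/T)$. As $w'(s_*)\geq0$, \eqref{eq:sn} and \eqref{eq:quad} give $\E[w(s_n/\sqrt T)]\leq w(s_*)+O(\log T/T)$. The claim follows from \eqref{eq:sandwich}.
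\end{proof}

\begin{example}
By \cite{Cover,ABG,BEZ4,CD5}, the leading constants in Theorem \ref{thm:main}(ii) are
$$c_2=\frac1{\sqrt{2\pi}},\qquad c_3=\sqrt{\frac8{9\pi}},\qquad c_4=\sqrt{\frac\pi8},\qquad c_5=\frac{45\pi^{3/2}}{256\sqrt2}.$$
For all $K$ and $T$, Theorem \ref{thm:reduction} and the exponential weights bound \cite[Theorem 2.2]{CBL} give $v_T(0,\delta_0)\leq\sqrt{(T\log K)/2}$, which is half of the asymptotic bound $\sqrt{2T\log K}$ of \cite{BEZ}. The lower bound of \cite{BEZ} says that $2c_K$ is at least the expected maximum of $K$ independent standard normal variables. Hence $c_K\sim\sqrt{(\log K)/2}$ as $K\to\infty$, and the constant in this last upper bound cannot be improved.
\end{example}

\end{document}
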